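\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Cyclic cohomology and mixed partial derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an entire function on $\cc^n$ with values in a unital topological algebra $\B$, and let $\omega=f^{-1}df$. Cade and Yang proved that $\kappa(\phi)=\phi(\omega,\dots,\omega)$ satisfies $\frac{p}{p+1}\kappa(b\phi)=-d\kappa(\phi)$ for every continuous cyclic $p$-linear functional $\phi$. Thus $\kappa$ maps the cyclic cohomology of $\B$ to the de Rham cohomology of the set where $f$ is invertible. This note derives their identity in a few lines from the ordinary product rule and the equality of mixed partial derivatives. Short proofs of their high-order Jacobi formulas are also given.
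\end{abstract}
\maketitle

\section{Introduction}

One way to attach a joint spectrum to elements $A_1,\dots,A_n$ of a unital algebra $\B$, commuting or not, is to ask where the pencil $A(z)=z_1A_1+\cdots+z_nA_n$ fails to be invertible. The resulting set $P(A)\subset\cc^n$ is the {\em projective spectrum}, introduced by Yang [Ya]. For matrices it is the zero set of $\det A(z)$, and the topology of its complement $P^c(A)$ can be probed with the closed form in Jacobi's formula
\[\tr\big(A^{-1}(z)dA(z)\big)=d\log\det A(z).\]
Cade and Yang [CY] showed that the trace may be replaced here by any continuous cyclic cocycle, and the pencil by any entire function $f$. Their main theorem is the identity in the abstract. Its proof expands both sides over subsets and permutations, compares each with $\phi(d\omega,\omega,\dots,\omega)$, and splits the symmetric group into orbits of a cyclic subgroup.

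Standard results offer other routes to the identity. One can use the fact, due to Loday and Quillen [LQ] and Tsygan [Ts], that antisymmetrization relates the cyclic complex to the Lie algebra complex, and then pass to differential forms by the Maurer-Cartan equation. One can instead work in the bar complex, as Quillen does in [Qu], and return to cyclic cochains through Connes' identity $bN=Nb'$, where $N$ is cyclic symmetrization and $b'$ is the bar differential. Closest to the present note is the principle that tensor powers of a Maurer-Cartan element add up to a cycle. See Abbaspour, Tradler and Zeinalian [ATZ] for the Hochschild complex, and Giterman and Solomon [GS] for Connes' complex. Each of these routes needs either a separate identity between complexes or the sign calculus for arguments of mixed degree.

The proof below needs neither. We take partial derivatives in place of the exterior derivative, so that $1$-forms remain $1$-forms and the product rule has no signs. Every sign in the definitions of cyclicity and of $b$ is then exactly the one that brings a differential to the front of a wedge product, and the identity reduces to $\partial_\ell\partial_if=\partial_i\partial_\ell f$. The theorem belongs to Cade and Yang, and the count of $p$ equal terms against $p+1$ underlies the earlier arguments too. Our contribution is the direct way of obtaining that count.

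Section 2 fixes notation and Section 3 proves the main theorem. Section 4 treats the Jacobi formulas of [CY].

\section{Preliminaries}

We work in the setting of [CY]. Thus $\B$ is a unital topological algebra over $\cc$, $f:\cc^n\to\B$ is entire, and
\[U=\sigma^c(f)=\{z\in\cc^n:\ f(z)\text{ is invertible}\}\]
is nonempty. It is understood that $U$ is open and that $f^{-1}$ is holomorphic on $U$; both are automatic in a Banach algebra. Multiplication and all multi-linear functionals are jointly continuous, so the product rule applies to them.

Put $\partial_i=\partial/\partial z_i$ and $W_i=f^{-1}\partial_if$, so that $\omega=f^{-1}df=\sum_iW_i\,dz_i$. Differentiating $fW_i=\partial_if$ in $z_\ell$ and multiplying on the left by $f^{-1}$, we get
\begin{equation}\label{mixed}
\partial_\ell W_i+W_\ell W_i=f^{-1}\partial_\ell\partial_if.
\end{equation}

\begin{defn}
Let $p\geq1$. A $p$-linear functional $\phi$ on $\B$ is {\em cyclic} if
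\begin{equation}\label{cyc}
\phi(a_1,\dots,a_p)=(-1)^{p-1}\phi(a_p,a_1,\dots,a_{p-1}).
\end{equation}
Its {\em coboundary} is given by
\begin{equation}\label{b}
\begin{split}
b\phi(a_1,\dots,a_{p+1})={}&\sum_{j=1}^p(-1)^{j-1}\phi(a_1,\dots,a_ja_{j+1},\dots,a_{p+1})\\
&+(-1)^p\phi(a_{p+1}a_1,a_2,\dots,a_p).
\end{split}
\end{equation}
\end{defn}

The cyclic functionals form a complex under $b$ (Connes [Co]), and its cohomology at the $(p+1)$-linear functionals is $HC^p(\B)$. This fact is needed only to give meaning to Corollary \ref{cor}.

\begin{defn}
For a $p$-linear functional $\phi$ and $\B$-valued $1$-forms $\alpha_j=\sum_ia_{j,i}\,dz_i$, let
\begin{equation}\label{eval}
\phi(\alpha_1,\dots,\alpha_p)=\sum_{i_1,\dots,i_p=1}^n\phi(a_{1,i_1},\dots,a_{p,i_p})\,dz_{i_1}\wedge\cdots\wedge dz_{i_p}.
\end{equation}
We write $\kappa(\phi)$ for the $p$-form $\phi(\omega,\dots,\omega)$ on $U$.
\end{defn}

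Partial derivatives act on forms coefficient by coefficient, and on holomorphic forms $d=\sum_\ell dz_\ell\wedge\partial_\ell$. The next section uses just one rule about signs:
\begin{quote}
$(*)$\quad Multiplying a wedge product of differentials by $(-1)^{j-1}$ is the same as moving its $j$th factor to the front.
\end{quote}

\section{The cohomological map}

On $1$-forms, a cyclic functional is invariant under rotation, with no sign.

\begin{lem}\label{rot}
If $\phi$ is cyclic, then $\phi(\alpha_1,\dots,\alpha_p)=\phi(\alpha_p,\alpha_1,\dots,\alpha_{p-1})$ for all $\B$-valued $1$-forms $\alpha_1,\dots,\alpha_p$.
\end{lem}

\begin{proof}
Apply \eqref{cyc} to each coefficient in \eqref{eval}. By $(*)$, the sign $(-1)^{p-1}$ moves $dz_{i_p}$ to the front.
\end{proof}

\begin{thm}[Cade and Yang]\label{main}
For every $p\geq1$ and every continuous cyclic $p$-linear functional $\phi$ on $\B$,
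\[\frac{p}{p+1}\,\kappa(b\phi)=-d\kappa(\phi).\]
\end{thm}

\begin{proof}
For a $\B$-valued $1$-form $\alpha$, put $L(\alpha)=\phi(\alpha,\omega,\dots,\omega)$. By Lemma \ref{rot}, the value is the same whichever slot holds $\alpha$. So the product rule gives $\partial_\ell\kappa(\phi)=pL(\partial_\ell\omega)$, and
\begin{equation}\label{dside}
d\kappa(\phi)=p\sum_\ell dz_\ell\wedge L(\partial_\ell\omega).
\end{equation}

Next, insert \eqref{b} into
\[\kappa(b\phi)=\sum_{i_1,\dots,i_{p+1}}b\phi(W_{i_1},\dots,W_{i_{p+1}})\,dz_{i_1}\wedge\cdots\wedge dz_{i_{p+1}}.\]
For $1\leq j\leq p+1$, the $j$th term of \eqref{b} has the sign $(-1)^{j-1}$, which by $(*)$ moves $dz_{i_j}$ to the front. With $\ell=i_j$, this term therefore contributes
\[\sum_\ell dz_\ell\wedge\phi(\omega,\dots,W_\ell\,\omega,\dots,\omega),\]
where $W_\ell\,\omega$ is in slot $j$ if $j\leq p$, and in slot $1$ if $j=p+1$. Hence
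\begin{equation}\label{bside}
\kappa(b\phi)=(p+1)\sum_\ell dz_\ell\wedge L(W_\ell\,\omega).
\end{equation}

Now \eqref{dside}, \eqref{bside} and \eqref{mixed} give
\[\frac{d\kappa(\phi)}{p}+\frac{\kappa(b\phi)}{p+1}
=\sum_{\ell,i}dz_\ell\wedge dz_i\wedge\phi(f^{-1}\partial_\ell\partial_if,\omega,\dots,\omega).\]
This is zero, because $\partial_\ell\partial_if$ is symmetric in $\ell$ and $i$ while $dz_\ell\wedge dz_i$ is antisymmetric.
\end{proof}

\begin{corr}\label{cor}
For each $p\geq0$, $\kappa$ induces a linear map from $HC^p(\B)$ to the de Rham cohomology $H^{p+1}_d(U,\cc)$.
\end{corr}

\begin{proof}
By Theorem \ref{main}, $\kappa(\phi)$ is closed when $b\phi=0$. If $\phi=b\psi$ with $\psi$ cyclic and $p$-linear, $p\geq 1$, then $\kappa(\phi)=-\frac{p+1}{p}\,d\kappa(\psi)$ is exact.
\end{proof}

The function $f$ entered only in the last step of the proof of Theorem \ref{main}. For an arbitrary holomorphic $\B$-valued $1$-form $\omega=\sum_iW_i\,dz_i$, equations \eqref{dside} and \eqref{bside} give
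\[\frac{d\kappa(\phi)}{p}+\frac{\kappa(b\phi)}{p+1}
=\sum_{\ell,i}dz_\ell\wedge dz_i\wedge\phi(\partial_\ell W_i+W_\ell W_i,\omega,\dots,\omega).\]
The symmetry of $\partial_\ell W_i+W_\ell W_i$ in $\ell$ and $i$ is the Maurer-Cartan equation $d\omega+\omega\wedge\omega=0$, which is the starting point of [CY]. So the proof covers every solution of that equation, whether or not $\B$ has a unit.

\section{High-order Jacobi formulas}

When $f$ is homogeneous, [CY] describes the trace of $\omega^{n-1}$ in terms of
\[s=\sum_{j=1}^n(-1)^jz_j\,dz_1\wedge\cdots\wedge\widehat{dz_j}\wedge\cdots\wedge dz_n.\]
These formulas follow quickly from the contraction $\iota$ with the Euler field $\sum_jz_j\partial_j$. The device is classical, and [Ya] applies it to $\phi(\omega)$ for linear functionals $\phi$. For matrices, Brown [Br] has studied the projective invariance and the denominators of all the forms $\tr\big((X^{-1}dX)^{2r+1}\big)$. We start with a standard case of the exactness of the Koszul complex.

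\begin{lem}\label{div}
Let $n\geq2$, and let $\eta$ be a holomorphic $(n-1)$-form on a nonempty open subset of $\cc^n\setminus\{0\}$. If $\iota\eta=0$, then $\eta=qs$ with $q$ holomorphic. If moreover $\eta$ has polynomial coefficients, then $q$ is a polynomial.
\end{lem}

\begin{proof}
Let $v=dz_1\wedge\cdots\wedge dz_n$, so that $\iota v=-s$, and write $dz_j\wedge\eta=c_jv$. Applying $\iota$ gives $z_j\eta=-c_js$. Since $s$ vanishes only at the origin, the functions $-c_j/z_j$ on the sets $\{z_j\neq0\}$ agree on overlaps and define $q$. In the polynomial case, $z_2c_1=z_1c_2$ shows that $z_1$ divides $c_1$.
\end{proof}

\begin{thm}[Cade and Yang]\label{jac}
Let $n\geq4$ be even, let $f$ be homogeneous of degree $m$, and let $\phi$ be a continuous trace on $\B$. Then $\phi(\omega^{n-1})=qs$ with $q$ holomorphic on $U$.
\end{thm}

\begin{proof}
If $m=0$, then $f$ is constant and we take $q=0$. Otherwise $f(0)=0$, so $0\notin U$. Euler's identity gives $\iota\omega=mI$. Hence $\iota(\omega^2)=m\omega-m\omega=0$, and since $n-2$ is even,
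\[\iota\,\phi(\omega^{n-1})=m\,\phi(\omega^{n-2}).\]
Moving the last factor of $\omega^{n-2}$ to the front under the trace multiplies $\phi(\omega^{n-2})$ by $(-1)^{n-3}=-1$. So $\phi(\omega^{n-2})=0$, and Lemma \ref{div} applies.
\end{proof}

The statement in [CY] asks only that $n$ be even, but $n=2$ has to be excluded. There $\iota\,\phi(\omega)=m\phi(I)$ while $\iota s=0$, so the conclusion holds exactly when $m\phi(I)=0$. For instance, it fails for $\B=\cc$, $\phi(a)=a$ and $f(z)=z_1$.

For a pencil of four matrices one can also bound the denominator of $q$.

\begin{thm}[Cade and Yang]
Let $k\geq2$ and $f=A(z)=z_1A_1+\cdots+z_4A_4$ with $A_j\in M_k(\cc)$. There is a homogeneous polynomial $g$ of degree $2k-4$, possibly zero, such that
\[\tr(\omega^3)=\frac{3g(z)}{(\det A(z))^2}\,s\qquad\text{on }P^c(A).\]
\end{thm}

\begin{proof}
Let $X^{\#}$ denote the adjugate of $X$, and consider the $3$-form $\Theta=\tr\big((X^{\#}dX)^3\big)$ on $M_k(\cc)$. Its coefficients are homogeneous polynomials of degree $3k-3$. At a singular $X$ the adjugate has rank at most one, say $X^{\#}=uw^{T}$ with column vectors $u$ and $w$. At that point $\Theta=\theta\wedge\theta\wedge\theta=0$, where $\theta$ is the scalar $1$-form $w^{T}(dX)u$. Since $\det X$ is irreducible, it divides every coefficient of $\Theta$.

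The pullback of $\Theta/\det X$ by $A$ is $\eta=(\det A(z))^2\tr(\omega^3)$. So the coefficients of $\eta$ are homogeneous polynomials of degree $2k-3$. We have $\iota\eta=0$ by the proof of Theorem \ref{jac}, and Lemma \ref{div} gives $\eta=3gs$ with $g$ as stated.
\end{proof}

\begin{exam}
Let $f$ be homogeneous, and let $\phi$ be a cyclic $(n-1)$-linear functional that vanishes when its last argument is $I$. By \eqref{cyc} it vanishes when any argument is $I$. Since $\iota\omega=mI$, we get $\iota\kappa(\phi)=0$, and so $\kappa(\phi)=qs$ as in Theorem \ref{jac}. This covers the cocycles
\[\tr\big(x_0\,\delta_j(x_1)\big)\quad\text{and}\quad
\tr\big(x_0(\delta_1(x_1)\delta_2(x_2)-\delta_2(x_1)\delta_1(x_2))\big)\]
on the smooth rotation algebra, which are treated in [CY] with $n=3$ and $n=4$ respectively, because the derivations $\delta_1$ and $\delta_2$ annihilate $I$.
\end{exam}

\end{document}
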